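\documentclass[aip,amsmath,amssymb,preprint]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Traveling chimeras in rings of Janus oscillators: existence, heteroclinic origin, and stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rings of Janus oscillators support traveling chimeras, in which a small group of slipping oscillators moves through a phase-locked background. Numerical continuation for a ring of sixteen units has suggested that these states are created in heteroclinic bifurcations. Here, we give proofs for rings of arbitrary size $N$. For equal internal and external coupling, we construct $N\lfloor N/2\rfloor$ global branches of traveling waves and show that they all survive the locking transition, on an explicit coupling interval that does not depend on $N$. We find the sharp threshold at which they localize, and we prove that every branch outside an explicit exceptional family accumulates on a heteroclinic cycle. There are no exceptions when $N$ is odd or a power of two. For weak external coupling, we prove that about $N/2$ exponentially stable traveling chimeras coexist on an open set of parameters, and we compute their speeds.
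\end{abstract}

\maketitle

\begin{quotation}
A ring of oscillators with alternating frequencies can carry a moving defect forever, even when the coupling is strong enough to lock the whole ring. The evidence for such states has so far been numerical. We show that they must exist because each phase slip forces the next one, that an energy balance confines them, and that stronger coupling drives them into heteroclinic cycles. In a second parameter regime, we identify what selects their direction of travel and prove that they are attractors.
\end{quotation}

\section{Introduction}

We study localized oscillations in a ring of $N\geq3$ Janus oscillators,
\begin{equation}\label{model}
\begin{aligned}
\dot\theta_n&=\tfrac12+\beta\sin(\phi_n-\theta_n)+\sigma\sin(\phi_{n+1}-\theta_n),\\
\dot\phi_n&=-\tfrac12+\beta\sin(\theta_n-\phi_n)+\sigma\sin(\theta_{n-1}-\phi_n),
\end{aligned}
\end{equation}
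where $n$ is taken modulo $N$. Each unit is a pair of phases with opposite natural frequencies, $\beta$ is the coupling within a pair, and $\sigma$ is the coupling between pairs. Steady states, periodic orbits, and stability are always understood modulo a common rotation of the phases. Nicolaou, Eroglu, and Motter introduced the model and found in simulations that its locked states coexist with many traveling chimeras.\cite{nem} Nicolaou and Bramburger then continued such states numerically for $N=16$ and $\beta=\sigma$.\cite{nb} They saw the periods diverge and posited that the chimeras are born from heteroclinic cycles. They also asked for an analytical account of these bifurcations and of why the patterns travel.

To our knowledge, neither the chimeras nor the cycles have been proven to exist. Analytical work on Janus oscillators has produced exact cluster reductions\cite{nem} and mean-field descriptions of random networks.\cite{peron} Rigorous results on localized synchrony concern other settings, such as weak chimeras in small networks\cite{ab} and pinned patterns in weakly coupled chains of bistable oscillators.\cite{bbs} The latter approach starts from localized states of the uncoupled chain, and an isolated Janus pair has no bistability from which to build them.

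The closest methods come from the theory of Josephson junctions. Discrete rotating waves in globally coupled arrays have been obtained by degree and fixed-point arguments,\cite{agm,mirollo,mr} and Katriel applied global continuation to traveling waves in damped, driven sine-Gordon rings.\cite{katriel} We borrow this strategy. On its own, it yields an unbounded branch and nothing more. For Eq.~\eqref{model}, the period could diverge at the locking transition $\beta=\sigma=1/4$, as it does for the spatially uniform oscillation, and then no chimera would result. We also note that Sieber and Kalm\'ar-Nagy found numerically that saddle connections bound the slipping regimes of chains of three and four phase oscillators.\cite{skn}

Here, we prove two theorems. The first treats the case $\beta=\sigma$ of Ref.~\onlinecite{nb} for every $N$ and involves no small parameter. It shows that the branches pass the locking transition, determines when they are localized, and establishes the heteroclinic cycles. The second treats small $\sigma$ with $\beta$ slightly above $1/2$ and produces stable traveling chimeras whose number grows linearly with $N$.

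Section~\ref{sec:waves} defines the waves and collects our tools. Section~\ref{sec:equal} treats equal couplings, and Sec.~\ref{sec:weak} treats weak external coupling. Section~\ref{sec:disc} discusses what remains open.

\section{Traveling waves and global continuation}\label{sec:waves}

\subsection{Background theory}

We call the phase differences $a_n=\theta_n-\phi_n$ and $b_n=\theta_n-\phi_{n+1}$ the \emph{bonds} of the ring. A bond \emph{slips} when it equals $3\pi/2$ modulo $2\pi$.

Let $k$ and $\ell$ be integers with $1\le k\le N/2$, $-N<\ell\le N$, and $k+\ell$ even. There are $N\lfloor N/2\rfloor$ such pairs. A \emph{wave of type $(k,\ell)$} with period $T>0$ is a solution
\begin{equation}\label{wave}
\theta_n(t)=\Theta(t-n\tau)+n\nu,\qquad \phi_n(t)=\Phi(t-n\tau)+n\nu,\qquad \tau=\frac{kT}{N},\quad \nu=\frac{\pi\ell}{N},
\end{equation}
with $\Theta(t+T)=\Theta(t)+\pi$ and $\Phi(t+T)=\Phi(t)-\pi$. The parity of $k+\ell$ ensures that the phases close up around the ring. The wave has $k$ equally spaced defects and pitch $\nu$, and it advances by one pair in time $\tau$. The reflection $(\theta_n,\phi_n)\mapsto(-\phi_{-n},-\theta_{-n})$ gives waves traveling the other way.

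For $\beta\ge\sigma$ we have $\dot a_n\geq1$ at a slip, so $a_n$ slips exactly once per period. The slip times determine $T$ and $\tau$, and then $\nu\equiv\theta_1(\tau)-\theta_0(0)$ modulo $2\pi$. Waves of different types are therefore different orbits.

We use the Leray--Schauder continuation theorem in the following form.\cite{rab} \emph{Let $X$ be a Banach space. Let $\mathcal K:X\times[0,\infty)\to X$ be continuous, map bounded sets to relatively compact sets, and satisfy $\mathcal K(\cdot,0)\equiv x_0$. Then the connected component of $\{(x,\sigma):x=\mathcal K(x,\sigma)\}$ containing $(x_0,0)$ is unbounded.}

\subsection{Energy balance}

Let $\beta=\sigma$. Put $u_{2n}=a_n$, $u_{2n+1}=b_n$, $w_{2n}=\dot\theta_n$, and $w_{2n-1}=-\dot\phi_n$. Then
\begin{equation}\label{bonds}
\begin{aligned}
w_j&=\tfrac12-\sigma(\sin u_j+\sin u_{j+1}),\\
\dot u_j&=w_{j-1}+w_j=1-\sigma(\sin u_{j-1}+2\sin u_j+\sin u_{j+1}).
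\end{aligned}
\end{equation}
Every bond has $\dot u_j\ge1$ when it slips. Sums over $j$ and Euclidean norms run over $0\le j<2N$, so $|\dot u|\le2|w|$. Since $\sum(-1)^jw_j=0$ identically, the steady states are exactly the zeros of $w$.

For real lifts of the bonds, define
\begin{equation}
Q=\sum_j(-1)^ju_j,\qquad E=\sum_j\Big(\frac{u_j}{4}+\sigma\cos u_j\Big).
\end{equation}
Closure of the ring means that $Q\in2\pi\Z$. Up to sign, $E$ is the usual tilted potential of a Kuramoto network (see, e.g., Ref.~\onlinecite{skn}). Differentiation gives
\begin{equation}\label{energy}
\dot E=|w|^2,\qquad \Big|\frac{d}{dt}|w|^2\Big|=2\sigma\Big|\sum_j\dot u_j^2\cos u_j\Big|\le8\sigma|w|^2 .
\end{equation}

\begin{lemma}\label{lem:energy}
Every wave of type $(k,\ell)$ satisfies
\[
\int_0^\tau|w|^2dt=\pi k,\qquad \max_t|w|^2\le4\pi k\sigma+\min\Big\{\frac{\pi k}{\tau},\frac N2\Big\}.
\]
\end{lemma}

\begin{proof}
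We have $u_j(t+\tau)=u_{j-2}(t)$ and $u_{j-2N}=u_j+2\pi k$. In time $\tau$, therefore, $\sum u_j$ grows by $4\pi k$ and $E$ grows by $\pi k$. This gives the integral and $\min|w|^2\le\pi k/\tau$. It also gives $\int_0^\tau\sum w_j\,dt=2\pi k$, so $\int_0^\tau|w|\,dt\ge2\pi k/\sqrt{2N}$ and $\min|w|\le\int|w|^2/\int|w|\le\sqrt{N/2}$. Finally, $|w|^2$ is $\tau$-periodic, and by Eq.~\eqref{energy} its total variation over a period is at most $8\pi k\sigma$.
\end{proof}

\section{Equal internal and external coupling}\label{sec:equal}

\subsection{Previous observations}

Throughout this section $\beta=\sigma$. The main example of Ref.~\onlinecite{nb} is an attracting chimera at $\sigma=0.3$ and $N=16$. In one direction, its branch passes through two symmetric branch points to a wave with different twists in $\theta_n$ and $\phi_n$, which persists to $\sigma=0$. In the other direction, the period appears to diverge at $\sigma\approx0.348$, where the orbit lingers near a sequence of steady states. We follow this route in reverse, starting from the twisted waves of the uncoupled ring.

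\subsection{Continuation equations}

Put $\lambda=T/2\pi$, $\xi=t/\lambda$, and $\kappa=2\pi k/N$. Write $\Theta=\xi/2+P_1(\xi)$ and $\Phi=-\xi/2+P_2(\xi)$ with $P_1,P_2$ continuous and $2\pi$-periodic. A time shift and a common rotation make both means vanish. The bonds $a_0$ and $b_0$ become
\[
A(\xi)=\xi+P_1(\xi)-P_2(\xi),\qquad B(\xi)=\xi-\tfrac\kappa2-\nu+P_1(\xi)-P_2(\xi-\kappa).
\]
Let $\langle f\rangle$ be the mean of $f$, and let $\mathcal Jf$ be the mean-zero antiderivative of $f-\langle f\rangle$. The two equations in \eqref{model} impose the same condition on the means, so together they are equivalent to
\begin{equation}\label{fixed}
\begin{aligned}
\lambda&=1+2\sigma\lambda\langle\sin A+\sin B\rangle,\\
P_1&=-\sigma\lambda\,\mathcal J[\sin A+\sin B],\\
P_2&=\sigma\lambda\,\mathcal J[\sin A+\sin B(\cdot+\kappa)].
\end{aligned}
\end{equation}
The operator $\mathcal J$ is compact in the supremum norm. Hence Eq.~\eqref{fixed} has an unbounded connected set of solutions $\mathcal C_{k,\ell}$ through $(\lambda,P_1,P_2,\sigma)=(1,0,0,0)$. The first equation excludes $\lambda=0$, so $\lambda>0$ on $\mathcal C_{k,\ell}$ and each of its points is a wave. Since $P_1,P_2=O(\sigma\lambda)$,
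\begin{equation}\label{alt}
\sigma+T\ \text{ is unbounded on }\ \mathcal C_{k,\ell}.
\end{equation}

When $\ell=0$, we carry out the construction in the closed subspace $P_2(\xi)=-P_1(\xi+\kappa/2)$. There $B(\xi)=A(\xi-\kappa/2)$, so the right side of Eq.~\eqref{fixed} preserves the subspace. The waves in $\mathcal C_{k,0}$ then have the extra symmetry $u_{j+1}(t)=u_j(t-\tau/2)$.

\subsection{Continuation results}

Let $d=\gcd(k,N)$. We call a type \emph{exceptional} if $N/d$ and $(k+\ell)/d$ are both odd integers. This forces $d$ to be even and $N/d\geq3$, so it cannot happen if $k$ is odd, if $N$ is odd, or if $N$ is a power of two. A \emph{heteroclinic cycle} is a finite closed chain of nonconstant orbits, each tending to steady states as $t\to\pm\infty$ and each starting where the previous one ends. We allow steady states to repeat, so homoclinic loops are included.

\begin{theorem}\label{thm:main}
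Let $\beta=\sigma$, fix a type $(k,\ell)$, and put $\Gamma=4\sigma\cos(\nu/2)$. The following hold with an absolute constant $L$.

\textup{(a) Existence.} The branch $\mathcal C_{k,\ell}$ contains a wave for every $\sigma\in[0,4/15]$. In this range, every wave of type $(k,\ell)$ has $\tau\le2L$.

\textup{(b) Localization.} If $\Gamma>1$, every wave of type $(k,\ell)$ satisfies
\begin{equation}\label{loc}
\sum_{n=0}^{N-1}\big(\dot\theta_n^2+\dot\phi_n^2\big)\le\pi k\sigma\Big(4+\frac{1+4\sigma}{\Gamma-1}\Big)\quad\text{for all }t.
\end{equation}
If instead $\Gamma<1$, $\sigma\le4/15$, and $N/k\ge4L/(1-\Gamma)^2$, then the time average of the left side is at least $(1-\Gamma)N/4$.

\textup{(c) Heteroclinic cycles.} Unless the type is exceptional, $\sigma$ is bounded and $T$ is unbounded on $\mathcal C_{k,\ell}$. For any type, every sequence in $\mathcal C_{k,\ell}$ with $\sigma$ bounded and $T\to\infty$ has a subsequence along which $\sigma\to\sigma_{HC}\ge4/15$ and the orbits converge, in the Hausdorff metric, to a heteroclinic cycle at $\sigma_{HC}$. The cycle is invariant under rotation of the ring, and at most $2d$ bonds slip along each of its connections. If $\ell=0$, it contains at least two distinct steady states.
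\end{theorem}

For a given pitch, the right side of Eq.~\eqref{loc} does not depend on $N$. Only $O(k/\epsilon^2)$ oscillators can differ from the locked frequency by more than $\epsilon$ at any instant, while the two ends of a slipping bond differ in frequency by at least one. For $k\ll N$, these waves are thus traveling chimeras in the sense of Refs.~\onlinecite{nem,nb}. For $N=16$, the theorem gives $128$ branches, each of which accumulates on a heteroclinic cycle.

\subsubsection{Passage through the locking transition}

The key fact is that, up to $\sigma=4/15$, a bond cannot slip without making its neighbors slip.

\begin{lemma}\label{lem:slip}
Let $0\le\sigma\le4/15$ and $L=2000\pi$. If a bond of any solution of Eq.~\eqref{bonds} slips at time $t$, then each adjacent bond slips during $[t-L,t+L]$.
\end{lemma}

\begin{proof}
Call the intervals $[\pi/2-0.51,\pi/2+0.51]+2\pi\Z$ wells. Outside the wells $\sin u_j<\cos0.51<0.873$, so
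\[
\dot u_j\ge1-2\sigma(1+0.873)>10^{-3}.
\]
Each gap between wells is centered on a slip point. A bond outside the wells therefore slips within time $1000\pi$, in the past or the future.

Suppose that $v=u_{j+1}$ slips at time $t$. It crosses the arc $|v-3\pi/2|\le3\pi/4$, which lies outside the wells, monotonically and within time $1000\pi$ of $t$. On this arc,
\[
\rho(v)=\frac{3-4\sin v}{15-8\sin v}\in[0,\tfrac13].
\]
Equation~\eqref{bonds} gives
\begin{align*}
\dot u_j-\rho\dot v&=1-\rho-\sigma\big[\sin u_{j-1}+(2-\rho)\sin u_j+(1-2\rho)\sin v-\rho\sin u_{j+2}\big]\\
&\ge1-\rho-\tfrac4{15}\big[3+(1-2\rho)\sin v\big]=0 .
\end{align*}
During the crossing, $u_j$ therefore grows by at least
\[
\int_{3\pi/4}^{9\pi/4}\rho\,dv=\frac{3\pi}4-\frac{18}{\sqrt{161}}\arctan\Big[(1+\sqrt2)\sqrt{\tfrac7{23}}\,\Big]>\frac{3\pi}4-\frac{18}{\sqrt{161}}\arctan\frac43>1.04 .
\]
A well has width $1.02$, so $u_j$ is outside the wells at some moment of the crossing. It thus slips within time $L$ of $t$. The bond $u_{j+2}$ is treated symmetrically.
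\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
The slip times of $a_0$ and $a_1$ have the form $t_0+T\Z$ and $t_0+\tau+T\Z$. These sets are a distance $\tau$ apart because $\tau\le T/2$. Two applications of Lemma~\ref{lem:slip} give $\tau\le2L$ for $\sigma\le4/15$. By \eqref{alt}, the connected set $\mathcal C_{k,\ell}$ must then reach beyond $\sigma=4/15$.
\end{proof}

\subsubsection{Localization}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Define
\[
\chi_n=1-2\sigma[\sin a_n+\sin(a_n-\nu)]=1-\Gamma\sin(a_n-\nu/2).
\]
Its zeros correspond to the uniform locked states of pitch $\nu$. By Eq.~\eqref{wave},
\[
a_n-\nu-b_n=\phi_n(t-\tau)-\phi_n(t),\qquad a_n-\nu-b_{n-1}=\theta_n(t)-\theta_n(t+\tau).
\]
Using Eq.~\eqref{bonds} and $|w_j|\le\frac12+2\sigma$, we obtain
\begin{equation}\label{chi}
|\dot a_n-\chi_n|\le\sigma\int_{t-\tau}^t|\dot\phi_n|\,dt'+\sigma\int_t^{t+\tau}|\dot\theta_n|\,dt'\le\sigma(1+4\sigma)\tau .
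\end{equation}
Since $a_n\to\infty$, there is a time at which $\sin(a_n-\nu/2)=1$ and $\dot a_n\ge0$. At that time Eq.~\eqref{chi} gives
\begin{equation}\label{taulow}
\tau\ge\frac{\Gamma-1}{\sigma(1+4\sigma)} ,
\end{equation}
and Lemma~\ref{lem:energy} yields Eq.~\eqref{loc}.

Now let $\Gamma<1$, so that $\chi_n\ge1-\Gamma$. The first inequality in Eq.~\eqref{chi}, the Cauchy--Schwarz inequality, and Lemma~\ref{lem:energy} give $\sum_n(\dot a_n-\chi_n)^2\le2\pi k\sigma^2\tau$. Averaging over $n$ and $t$,
\[
1-\Gamma\le2\pi/T+\sigma\sqrt{2\pi k\tau/N}.
\]
By part (a) and the hypothesis on $N/k$, the last term is at most $(1-\Gamma)/2$. The time average of $|w|^2$ is $\pi N/T$, which is therefore at least $(1-\Gamma)N/4$.
\end{proof}

The uniformity in $N$ also gives solitary defects on the infinite chain.

\begin{corollary}
Let $\beta=\sigma\in(1/4,4/15]$ and $|\nu|<\pi$ with $4\sigma\cos(\nu/2)>1$. Then Eq.~\eqref{model} with $n\in\Z$ has a nonconstant solution $\theta_n=\Theta(t-n\tau)+n\nu$, $\phi_n=\Phi(t-n\tau)+n\nu$ with $\tau>0$, whose bonds tend to those of a uniform locked state of pitch $\nu$ at each end of the chain.
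\end{corollary}

\begin{proof}
Take waves of type $(1,\ell_N)$ with $\pi\ell_N/N\to\nu$, shifted so that $a_0$ slips at $t=0$ and $\Theta(0),\Phi(0)$ are bounded. By part (a) and Eq.~\eqref{taulow}, $\tau$ stays in a compact subset of $(0,\infty)$, so $T\to\infty$. The profiles have bounded first and second derivatives, and a subsequence converges locally in $C^1$ to a solution with $\dot a_0(0)\ge1$. Lemma~\ref{lem:energy} gives $\int_{-T/2}^{T/2}(\dot\Theta^2+\dot\Phi^2)\,dt=\pi$. The limiting $\dot\Theta$ and $\dot\Phi$ are thus square integrable and Lipschitz, so they vanish at $\pm\infty$. Then $a_0-b_0\to\nu$, and $\chi_0\to0$ by Eq.~\eqref{chi}. The zeros of $\chi_0$ as a function of $a_0$ are isolated, so $a_0$ converges.
\end{proof}

\subsubsection{Steady states and strong coupling}

For even $N$ the ring has curves of steady states, and we must rule out slow drift along them. Where no $\cos u_j$ vanishes, put $s_j=\operatorname{sgn}\cos u_j$. Let $p$ and $q$ be the sums of $s_j$ over even and odd $j$, respectively, and call $u$ \emph{balanced} if $p=q=0$. Sign patterns of this kind are familiar from rings of identical oscillators.\cite{mk}

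\begin{lemma}\label{lem:steady}
For each $\sigma>0$, all but finitely many steady states are balanced. The values of $E$ at lifted steady states have no accumulation point.
\end{lemma}

\begin{proof}
If $w=0$, then $\sin u_j$ equals $\sin a$ for even $j$ and $\sin b$ for odd $j$, where $a,b\in[-\pi/2,\pi/2]$ and $\sin a+\sin b=1/(2\sigma)$. Each pair $(a,b)$ gives finitely many states, and finitely many pairs have $\cos a\cos b=0$. For the others, $Q\in2\pi\Z$ implies $pa-qb\in\pi\Z$. If $(p,q)\ne(0,0)$, this confines $(a,b)$ to finitely many lines. On each line the analytic function $\sin a+\sin b-1/(2\sigma)$ is not identically zero, since it has nonzero mean if $pq\ne0$ and is nonconstant otherwise. It thus has finitely many zeros in the square. Finally, $E\in\frac\pi4\Z$ at balanced steady states, and a change of lift changes $E$ by a multiple of $\pi/2$.
\end{proof}

\begin{lemma}\label{lem:pin}
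Given $N$ and $\epsilon>0$, there are $C,\epsilon'>0$, independent of $\sigma>0$, with the following property. Any orbit segment on which $u$ is balanced, $|\cos u_j|\ge\epsilon$ for all $j$, and $|w|/\sigma\le\epsilon'$ has length at most $C\max|w|/\sigma$.
\end{lemma}

\begin{proof}
We use \L ojasiewicz's length argument. For $u$ on the segment, let $u^*$ be the nearby point with $\sin u_j^*=\sin u_0$ for even $j$ and $\sin u_j^*=1/(2\sigma)-\sin u_0$ for odd $j$. By Eq.~\eqref{bonds}, it is well defined for small $\epsilon'$, and $|u-u^*|\le C_1|w|/\sigma$. Balance gives $Q(u^*)\in\pi\Z$ and $E(u^*)\in\frac\pi4\Z$. Hence $Q(u^*)=Q(u)$, and $E(u^*)$ is constant along the segment.

The gradient of $E$ at $u^*$ has components $(-1)^j(\frac14-\sigma\sin u_0)$, so it is orthogonal to $u-u^*$. By Taylor's theorem, the increasing function $h=[E(u)-E(u^*)]/\sigma$ satisfies $|h|^{1/2}\le C_1|w|/\sigma$. Therefore
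\[
|du|\le2|w|\,dt=2\sigma\,dh/|w|\le2C_1|h|^{-1/2}dh ,
\]
and the length is at most $8C_1\max|h|^{1/2}\le8C_1^2\max|w|/\sigma$.
\end{proof}

We will also use the following symmetry. The time $T_0=dT/N$ is an integer combination of $\tau$ and $T$. After time $T_0$, the bonds of a wave therefore repeat up to a rotation of the ring, and $E$ has grown by $\pi d$.

\begin{lemma}\label{lem:large}
If $(k,\ell)$ is not exceptional, there is no wave of this type for sufficiently large $\sigma$.
\end{lemma}

\begin{proof}
Suppose that there are such waves with $\sigma\to\infty$. The function $c(t)=\frac1{2N}\sum(-1)^j\sin u_j$ has period $T_0$. By Eq.~\eqref{bonds},
\begin{equation}\label{flux}
\sin u_j=(-1)^jc+O\big((1+|w|)/\sigma\big),
\end{equation}
and the error is $O(\sigma^{-1/2})$ by Lemma~\ref{lem:energy}. Since $u_0$ rotates, $c$ comes within $o(1)$ of both $1$ and $-1$.

Let $M=N/d$. Equation~\eqref{wave} gives $u_{j+2M}\equiv u_j$ modulo $2\pi$ and
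\[
\sum_{j=0}^{2M-1}(-1)^ju_j=\phi_M-\phi_0=\pi(k+\ell)/d .
\]
When $c=1-o(1)$, the left side is $M\pi+o(1)$ modulo $2\pi$. So $(k+\ell)/d$ is an integer with the parity of $M$. As the type is not exceptional, $M$ is even.

One period of $c$, starting from a minimum, contains two disjoint intervals on which $\psi=\arcsin c$ runs from one end of $[-3\pi/8,3\pi/8]$ to the other without leaving it. On either interval the signs $s_j$ are constant. By Eq.~\eqref{flux}, $u$ is within $O((1+|w|)/\sigma)$ of the point
\[
u_j^\circ=(-1)^js_j\psi+\pi m_j ,
\]
where the $m_j$ are fixed integers with $(-1)^{m_j}=s_j$. Since $Q$ is constant, $p+q=0$. Lemma~\ref{lem:pin} excludes $p=q=0$. Because $p$ is $d$ times a sum of $M$ signs, it follows that $|p|\ge2d$.

While $\psi\in[\pi/3,3\pi/8]$, the orbit covers a distance that is bounded below. So $\int|w|\,dt$ is bounded below there, while $\int|w|^2dt\le\pi d$. Hence $|w|=O(1)$ at some such time, and likewise at some time with $\psi\in[-3\pi/8,-\pi/3]$. At these two times $u-u^\circ=O(1/\sigma)$. Also $Q(u^\circ)\in\pi\Z$, so $Q(u^\circ)=Q(u)$ and
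\[
\sum_j\cos u_j=(p+q)\cos\psi-c\,[Q(u)-Q(u^\circ)]+O(\sigma^{-2})=O(\sigma^{-2}).
\]
Thus $E=p\psi/2+\frac\pi4\sum m_j+O(1/\sigma)$ at both times. It follows that $E$ grows by at least $2\pi d/3-o(1)$ on each of the two intervals. The sum exceeds the total growth $\pi d$, a contradiction.
\end{proof}

\subsubsection{Heteroclinic cycles}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
The first claim follows from \eqref{alt} and Lemma~\ref{lem:large}. Now take waves with $T_i\to\infty$ and $\sigma_i\to\sigma_{HC}$. Part (a) gives $\sigma_{HC}\ge4/15$. Parametrize the $i$th orbit as $z_i(h)$, where $h$ is the increase of $E$ and $z_i(0)$ is bounded. Modulo $2\pi$, each $z_i$ has period $\pi N$.

We claim that the $z_i$ are equicontinuous. If not, there are segments of a fixed positive diameter on which the increase of $E$ tends to zero. Since $w$ is Lipschitz in $u$ and $dE\ge\frac12|w|\,|du|$, the maximum of $|w|$ on these segments tends to zero. Modulo $2\pi$, a subsequence of them converges to an infinite connected set of steady states. By Lemma~\ref{lem:steady}, this set contains a balanced point. The segments cover a distance bounded below within a small neighborhood of that point, which contradicts Lemma~\ref{lem:pin}.

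A subsequence of the $z_i$ therefore converges uniformly to a closed curve $z$ on the torus, with $E(z(h))=E(z(0))+h$. By Lemma~\ref{lem:steady}, $z(h)$ is steady for only finitely many $h$ per period. There is at least one such $h$, because $T_i=\int_0^{\pi N}|w(z_i)|^{-2}dh\to\infty$. Between consecutive such values, $z$ inherits the equation $dz_j/dh=(w_{j-1}+w_j)/|w|^2$, so it traces an orbit joining two steady states. Hence $z$ is a heteroclinic cycle.

The cycle inherits rotation invariance from the waves. Moreover, $z(h+\pi d)$ is a rotation of $z(h)$, so each connection occupies an $h$-interval of length at most $\pi d$. Each $z_i$ has $2N$ slips per period, and thus $2d$ slips in every half-open interval of length $\pi d$. Slips are transversal crossings, so those of $z$ are limits of those of $z_i$. This gives the bound $2d$.

If $\ell=0$, the cycle is also invariant under $j\mapsto j+1$. If it had only one steady state, all bonds of that state would equal some $\bar u$ with $\sin\bar u=1/(4\sigma_{HC})<1$. The linearization there is $v_j\mapsto-\sigma_{HC}\cos\bar u\,(v_{j-1}+2v_j+v_{j+1})$, which is definite on $\sum(-1)^jv_j=0$. The state would be a sink or a source, and neither can lie on a cycle.
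\end{proof}

In summary, every twisted wave of the uncoupled ring is carried past the locking transition because its slips trigger one another. It localizes once its pitch can lock, at $\sigma=1/[4\cos(\nu/2)]$. For nonexceptional types, strong coupling leaves too little energy for the bonds to rotate, and the branch must instead reach a heteroclinic cycle.

\section{Weak external coupling}\label{sec:weak}

\subsection{Previous observations}

Simulations also show many attracting chimeras for $\beta\ne\sigma$,\cite{nem} but a continuation argument cannot detect attraction. We therefore turn to a regime with a small parameter,
\begin{equation}\label{regime}
\beta=\tfrac12(1+\sigma\eta),\qquad0<\sigma\ll\eta\ll1 .
\end{equation}
An isolated pair is then locked, but it lies close to a saddle-node on an invariant circle. We use the square-root scaling of Ermentrout and Kopell for such units,\cite{ek} and the slow drift followed by a jump is that of a relaxation oscillation.\cite{mishchenko} We prove the required estimates directly.

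\subsection{Reduced equations}

Fix an odd $\ell$ with $0<\ell<N/2$, and put $\nu=\pi\ell/N$ and $\bar y=\pi/2-\nu$. Let $e_n$ be the standard basis of $\mathbb R^N$, and let $(\Delta y)_n=y_{n-1}-2y_n+y_{n+1}$. We use coordinates in which the bond $b_0$ is flipped by $\pi$:
\begin{equation}\label{coords}
a_n=\tfrac\pi2+x_n,\qquad b_n=y_n+\pi(e_0)_n+\tfrac12(x_n+x_{n+1}).
\end{equation}
We take $y$ in the affine space $Y=\{\sum y_n=N\bar y\}$. Then $\sum(a_n-b_n)=\pi(\ell-1)$, so the ring closes. Equation~\eqref{model} becomes
\begin{equation}\label{xy}
\dot x_n=f(x_n)+\sigma I_n,\qquad \dot y=\tfrac\sigma2\Delta\sin b,
\end{equation}
where $f(x)=(1+\sigma\eta)(1-\cos x)$ and $I_n=-\eta-\sin b_{n-1}-\sin b_n$ is the \emph{drive} of pair $n$.

A pair with negative drive rests near $x_n=0$. If $I_1$ becomes positive, pair $1$ fires, meaning that $x_1$ advances by $2\pi$. By Eq.~\eqref{coords}, this restores $b_0$ and flips $b_1$. We are led to the following reduced system in the slow time $s=\sigma t/2$, obtained by setting $x=0$. Let $J$ reverse the sign of component $0$. Follow
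\begin{equation}\label{reduced}
y'=\Delta J\sin y\quad\text{until}\quad I_1=\sin y_0-\sin y_1-\eta=0,
\end{equation}
and then shift indices, replacing $y_n$ by $y_{n+1}$. This defines a map $P_\eta$ of the section $\Sigma_\eta=\{y\in Y:\sin y_{-1}-\sin y_0=\eta\}$.

At the constant state $\bar y$, the vector field equals $2v\cos\nu$ with $v=2e_0-e_{-1}-e_1$, and $I_1'=6\sin\nu\cos\nu>0$. Allowing small negative flight times, $P_\eta$ is therefore smooth in $(y,\eta)$ near $(\bar y,0)$.

\subsection{Stability results}

\begin{theorem}\label{thm:stable}
Let $\ell$ be odd with $0<\ell<N/2$, and suppose that
\begin{equation}\label{cond}
\cot^2\nu\le(N-4)/2 .
\end{equation}
For every sufficiently small $\eta>0$ there is a $\sigma_0>0$ such that, for $0<\sigma<\sigma_0$ and $\beta=(1+\sigma\eta)/2$, Eq.~\eqref{model} has an exponentially orbitally stable wave of type $(1,\ell)$. At each instant, all pairs but at most one have frequencies $O(\sigma)$, and
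\begin{equation}\label{speed}
\lim_{\sigma\to0}\sigma\tau=\frac{\eta}{\sin2\nu}+O(\eta^2).
\end{equation}
\end{theorem}

Condition \eqref{cond} holds for at least one $\ell$ whenever $N\ge7$, and for $N/4-O(\sqrt N)$ values of $\ell$ in general. Stable periodic orbits persist under perturbation. Counting mirror images, we obtain a nonempty open set of $(\beta,\sigma)$ on which $N/2-O(\sqrt N)$ stable traveling chimeras coexist.

\subsubsection{The reduced map}

\begin{lemma}\label{lem:reduced}
Under condition \eqref{cond} and for small $\eta>0$, the map $P_\eta$ has a fixed point
\[
y=\bar y+h(e_{-1}-e_0)+O(h^2),\qquad h=\eta/(2\sin\nu),
\]
with flight time $s_*=h/(2\cos\nu)+O(h^2)$. All eigenvalues of $DP_\eta$ at this point lie strictly inside the unit circle.
\end{lemma}

\begin{proof}
For any $\gamma\in\mathbb R^N$ and $\hat\gamma=\gamma+gv$ with $g\in\mathbb R$, expansion gives
\begin{equation}\label{norm}
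|\hat\gamma|^2-|\gamma|^2=2g\big[(\gamma_0-\gamma_{-1})+(\hat\gamma_0-\hat\gamma_1)\big].
\end{equation}

\emph{The case $\eta=0$.} Tangent vectors to $\Sigma_0$ at $\bar y$ satisfy $\gamma_{-1}=\gamma_0$ and $\sum\gamma_n=0$. The derivative $DP_0$ sends $\gamma$ to the shift of $\gamma+gv$, where $g=(\gamma_1-\gamma_0)/3$. By Eq.~\eqref{norm}, it is an isometry.

Write $D_n=\gamma_{n+1}-\gamma_n$. An eigenvector with eigenvalue $z$, $|z|=1$, satisfies $\gamma_{n+1}=z\gamma_n$ for $1\le n\le N-3$ and $(3z-1)\gamma_0=2\gamma_1$. Hence $\gamma_1\ne0$. Also $z\ne1$, since otherwise $\gamma$ would be constant with zero sum. It follows that
\begin{equation}\label{eig}
g=\frac{z-1}{3z-1}\gamma_1\ne0,\qquad|D_n|=|3z-1||g|\ge2|g|\quad(1\le n\le N-3).
\end{equation}
As $1$ is not an eigenvalue, the fixed point continues smoothly in $\eta$. The stated expansion solves the fixed-point problem to first order, because adding $hv$ to $h(e_{-1}-e_0)$ gives $h(e_0-e_1)$, whose shift is $h(e_{-1}-e_0)$.

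\emph{First order in $h$.} We omit terms of order $h^2$ and put $\mu=s_*\sin\nu=\frac h2\tan\nu$. The linearized flow sends $\gamma$ to $\gamma+\mu\Delta J\gamma=\gamma+\mu\Delta\gamma+2\mu\gamma_0v$. The vector field at the end of the flight is proportional to $v-\mu\Delta(e_0+e_1)$. Before the shift, the image of a tangent vector $\gamma$ is thus
\[
\hat\gamma=\gamma+\mu\omega+(g+O(h))\,v,\qquad\omega=\Delta\big[\gamma-g(e_0+e_1)\big].
\]
Tangency to the initial and final sections gives
\[
\gamma_0-\gamma_{-1}=-2h\gamma_0\cot\nu,\qquad\hat\gamma_0-\hat\gamma_1=2h(\gamma_0+2g)\cot\nu .
\]
These add up to $4hg\cot\nu=8\mu g\cot^2\nu$. Applying Eq.~\eqref{norm} to $\gamma+\mu\omega$, we find
\[
|\hat\gamma|^2-|\gamma|^2=2\mu W(\gamma)+O(h^2)|\gamma|^2,\qquad W=\langle\gamma,\omega\rangle+g(\omega_0-\omega_{-1})+8g^2\cot^2\nu .
\]
To leading order $D_{-1}=0$ and $D_0=3g$. Then $\langle\gamma,\omega\rangle=-\sum_nD_n^2-gD_1$ and $\omega_0-\omega_{-1}=5g+D_{N-2}$, so
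\[
W=-\sum_{n=2}^{N-3}D_n^2-\Big(D_1+\frac g2\Big)^2-\Big(D_{N-2}-\frac g2\Big)^2+\Big(8\cot^2\nu-\frac72\Big)g^2 .
\]
Extend $W$ as a Hermitian form. By Eqs.~\eqref{eig} and \eqref{cond}, $W\le-\frac72|g|^2<0$ on every eigenvector of $DP_0$. If $DP_\eta$ had eigenvalues of modulus at least one along a sequence $\eta\to0^+$, a limit of their unit eigenvectors would be an eigenvector of $DP_0$ with $W\ge0$. This is a contradiction.
\end{proof}

Along this reduced orbit, up to errors $O(\eta^2)$,
\begin{equation}\label{drives}
I_1=-\tfrac32\eta\,(1-s/s_*),\qquad I_0=I_1-\tfrac12\eta .
\end{equation}
All other drives equal $-2\cos\nu+O(\eta)$. Thus pair $1$ is the only pair whose drive reaches zero.

\subsubsection{The full system}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Fix a small $\eta\le1$. Take a hyperplane in $Y$ transversal to the reduced orbit at $s=s_*/2$, and let $\Pi_0$ be the reduced return map to it. This map is conjugate to $P_\eta$. By Lemma~\ref{lem:reduced}, there are a norm and a closed ball $\mathcal D$ about the fixed point on which $\|D\Pi_0\|<1$. By Eq.~\eqref{drives}, we can shrink $\mathcal D$ and choose $m\in(0,1)$ so that all drives are at most $-2m^2$ on the reduced orbits from $\mathcal D$. The one exception is $I_1$ before the jump, which starts below $-2m^2$ and has $I_1'\ge m$.

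Put $\delta=\sqrt\sigma$ and $\mathcal B=[-3\delta,-m\delta]$. We will show that the return map $\Pi_\sigma$ of Eq.~\eqref{xy}, including the index shift, is defined on $\mathcal B^N\times\mathcal D$, that its $x$-component lies in $\mathcal B^N$, and that
\begin{equation}\label{C1}
\Pi_\sigma(x,y)-(0,\Pi_0(y))\to0\quad\text{uniformly in }C^1\text{ as }\sigma\to0 .
\end{equation}
Below, $c$ denotes positive constants independent of $\sigma$ and of the initial point.

\emph{Step 1: trajectories.} Since $I_n\ge-3$, we have $\dot x_n>0$ at $x_n=-3\delta$. If $I_n\le-m^2$, then $\dot x_n\le-m^2\sigma/4$ on $[-m\delta,0]$. So $x_n$ stays in $\mathcal B$ as long as $I_n\le-m^2$.

Let $t_1$ be the first time at which $x_1=\delta$. Up to $t_1$ we have $x=O(\delta)$, so $y$ and the drives follow the reduced flow with error $O(\delta)$. The variable $x_1$ cannot pass zero while $I_1<0$, and once $I_1\ge\epsilon>0$ it reaches $\delta$ within time $4\delta/(\sigma\epsilon)$. Hence $\sigma t_1/2$ converges to the reduced jump time, and $I_1(t_1)\to0$.

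Let $t_2$ be the next time at which $x_1=2\pi-3\delta$. On $[t_1,t_2]$,
\begin{equation}\label{fire}
\dot x_1\ge\tfrac14(1-\cos x_1)\ge c\sigma .
\end{equation}
Indeed, $I_1=o(1)$ while $x_1\le3\delta$, and afterwards $1-\cos x_1\ge4\sigma$ and $I_1\ge-3$. Thus $t_2-t_1=O(1/\delta)$, and $y$ changes by $O(\delta)$. While $x_1$ is within a small fixed distance of $0$ or $2\pi$, the other drives are close to their reduced values before or after the jump, and so are at most $-m^2$. The rest of the firing takes time $O(1)$ and moves the other $x_n$ by $O(\sigma)$. They therefore remain in $[-3\delta,-m\delta/2]$.

At $t_2$ we subtract $2\pi$ from $x_1$ and shift indices. All $x_n$ then return to $\mathcal B$ and stay there, while $y$ follows the reduced flow to the hyperplane. This proves the $C^0$ part of \eqref{C1}.

\emph{Step 2: derivatives up to $t_1$.} A variation $(\alpha,\gamma)$ of $(x,y)$, of initial size one, satisfies
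\begin{equation}\label{var}
\dot\alpha_n=f'(x_n)\alpha_n+O(\sigma)(|\alpha|+|\gamma|),\qquad\dot\gamma=\tfrac\sigma2\Delta(\gamma\cos b)+O(\sigma)|\alpha| .
\end{equation}
On $[-3\delta,-m\delta/2]$ we have $-4\delta\le f'\le-c\delta$. Put $t_0=\delta^{-3/2}$, so that $\sigma t_0\to0$ and all $x_n$ lie in $\mathcal B$ on $[0,t_0]$. Then $\alpha(t_0)=O(\delta)$ and $\gamma(t_0)=\gamma(0)+o(1)$. The velocity $(\dot x,\dot y)$ also solves the variational equation, and it is $O(\sigma)$ up to $t_1$. Hence $\dot x_n=O(\sigma\delta)$ on $[t_0/2,t_1]$ for $n\ne1$.

For $n=1$, the exact equations for the variation and the velocity are
\begin{equation}\label{one}
\dot\alpha_1=F\alpha_1+\sigma\zeta,\qquad\ddot x_1=F\dot x_1+\sigma^2K .
\end{equation}
Here $F=f'(x_1)-\frac\sigma2(\cos b_0+\cos b_1)$,
\[
\zeta=-(\gamma_0+\tfrac12\alpha_0)\cos b_0-(\gamma_1+\tfrac12\alpha_2)\cos b_1,
\]
and $\sigma K$ is the same expression evaluated on the velocity. On $[t_0/2,t_1]$ we have $K=\frac12I_1'+O(\delta)\ge c$, where $I_1'$ is computed from the reduced flow. Variation of constants on $[t_0/2,t_0]$ gives $\dot x_1(t_0)\ge c\sigma\delta$, and $\dot x_1$ then stays positive up to $t_1$. The ratio $r=\sigma\alpha_1/\dot x_1$ thus has $r(t_0)=O(1)$, and Eq.~\eqref{one} gives
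\begin{equation}\label{ratio}
\dot r=\frac{\sigma^2K}{\dot x_1}\Big(\frac\zeta K-r\Big).
\end{equation}

Let $G(t)$ be the maximum of $1+|\gamma|+\sum_{n\ne1}|\alpha_n|$ over $[t_0,t]$. Equation~\eqref{ratio} gives $r=O(G)$, so $\alpha_1=r\dot x_1/\sigma=O(G)$. By Eq.~\eqref{var} and Gronwall's inequality, $G=O(1)$ up to $t_1=O(1/\sigma)$. It follows that $\alpha_n=O(\delta)$ for $n\ne1$ and that
\[
\sigma\int_{t_0}^{t_1}|\alpha_1|\,dt\le\max|r|\int_{t_0}^{t_1}\dot x_1\,dt=O(\delta).
\]
So $\gamma$ follows the linearized reduced flow with error $o(1)$.

On the last interval of length $\delta^{-7/4}$ before $t_1$, the function $\zeta/K$ varies by $o(1)$. On the same interval, the Cauchy--Schwarz inequality gives
\[
\int\frac{\sigma^2}{\dot x_1}\,dt\ge\frac{\sigma^2\delta^{-7/2}}{\int\dot x_1\,dt}\ge\frac{1}{4\sqrt\delta}\to\infty .
\]
By Eq.~\eqref{ratio}, $r=\zeta/K+o(1)$ at $t_1$. The derivative of the map to the section $x_1=\delta$ is $(\alpha,\gamma)-r(\dot x,\dot y)/\sigma$. Its $x$-component is $O(\delta)$, and its $y$-component is $\gamma-(\nabla I_1\cdot\gamma)\,y'/I_1'+o(1)$. In the limit, this is the derivative of the reduced map to the section $I_1=0$.

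\emph{Step 3: derivatives after $t_1$.} On $[t_1,t_2]$ we compare solutions at equal values of $x_1$. The variation of the remaining variables obeys Eq.~\eqref{var} with $\alpha_1=0$ and one extra term, namely $-\sigma\zeta/\dot x_1$ times their velocity. By Eq.~\eqref{fire}, this term is $O(\sigma)(|\alpha|+|\gamma|)$. Since $f'(x_n)<0$ for $n\ne1$ and $t_2-t_1=O(1/\delta)$, the vector $\gamma$ changes by $O(\delta)$ and $\alpha$ remains $O(\delta)$.

After $t_2$, all $f'(x_n)$ are at most $-c\delta$. So $\alpha=O(\delta)$, and $\gamma$ follows the linearized reduced flow with error $o(1)$. The final projection to the hyperplane involves a time shift $O(1/\sigma)$ at a point where $\dot x=O(\sigma\delta)$, so it leaves $\alpha=O(\delta)$. This proves \eqref{C1}.

\emph{Step 4: the wave.} By \eqref{C1}, $\Pi_\sigma$ is a contraction of the convex set $\mathcal B^N\times\mathcal D$ for small $\sigma$. Its fixed point gives an exponentially stable periodic orbit whose bonds repeat, shifted by one pair, after the return time $\tau$. We have $\sigma\tau/2\to s_*$, which is Eq.~\eqref{speed}. Since $\dot\theta_n+\dot\phi_n=O(\sigma)$ and $\dot\theta_n-\dot\phi_n=\dot x_n$, every pair that is not firing has frequencies $O(\sigma)$.

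In time $T=N\tau$ every bond gains $2\pi$, while $\sum(\theta_n+\phi_n)$ is conserved. So each $\theta_n$ gains $\pi$ and each $\phi_n$ loses $\pi$. The solution thus has the form \eqref{wave} with $k=1$ and a pitch $\nu'\in\frac\pi N\Z$. Modulo $2\pi$,
\[
\nu'=\theta_3(\tau)-\theta_2(0)=a_3(0)-b_2(0)+O(\sigma\tau)=\nu+O(\eta)+o(1).
\]
Hence $\nu'=\nu$ for small $\eta$ and $\sigma$.
\end{proof}

In summary, the defect is a single flipped bond that slowly strains its two neighbors. The bond behind it has just been flipped itself and still carries a strain of the opposite sign. By Eq.~\eqref{drives}, this memory gives the pair ahead a lead of $\eta/2$ in drive. That pair fires first, and the defect keeps moving in the same direction.

\section{Discussion}\label{sec:disc}

We have proven that traveling chimeras exist in arbitrarily large Janus rings and that their branches reach heteroclinic cycles. For $\beta=\sigma$, this replaces numerical evidence at one ring size\cite{nb} with a theorem for every size. It also adds a count of branches, a sharp localization threshold, and solitary defects on the infinite chain. For weak external coupling, we have proven that the number of coexisting stable chimeras can grow at least linearly with $N$, and we have identified why they travel.

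Several observations of Ref.~\onlinecite{nb} remain unproven. Theorem~\ref{thm:main} does not decide stability, and its branches may contain nonattracting waves like the time-reversal invariant ones reported there. Stability is established only in the regime \eqref{regime}, whose size depends on $N$. Our guaranteed existence interval ends at $4/15$, short of the value $\sigma=0.3$ used in those computations, and we have not tried to optimize it.

We also do not identify the steady states on each cycle or prove the logarithmic growth of the period. For $\ell\neq0$, we do not exclude that a cycle consists of homoclinic loops. For exceptional types, the branch either reaches a cycle or extends to arbitrarily large $\sigma$, and we do not know which. The pendulum array of Ref.~\onlinecite{nb} and the chaotic saddles conjectured there lie outside this work.

The proof of Theorem~\ref{thm:main} rests mainly on a tilted potential, on slips that occur in one direction only, and on the ability of each slip to force the next. It would be interesting to know which other locally coupled networks share these properties.

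\section*{Data Availability Statement}
No data were created or analyzed in this study.

\begin{thebibliography}{99}
\bibitem{nem} Z. G. Nicolaou, D. Eroglu, and A. E. Motter, ``Multifaceted dynamics of Janus oscillator networks,'' Phys. Rev. X \textbf{9}, 011017 (2019).
\bibitem{nb} Z. G. Nicolaou and J. J. Bramburger, ``Complex localization mechanisms in networks of coupled oscillators: two case studies,'' Chaos \textbf{34}, 013131 (2024).
\bibitem{peron} T. Peron, D. Eroglu, F. A. Rodrigues, and Y. Moreno, ``Collective dynamics of random Janus oscillator networks,'' Phys. Rev. Research \textbf{2}, 013255 (2020).
\bibitem{ab} P. Ashwin and O. Burylko, ``Weak chimeras in minimal networks of coupled phase oscillators,'' Chaos \textbf{25}, 013106 (2015).
\bibitem{bbs} E. Bergland, J. J. Bramburger, and B. Sandstede, ``Localized synchronous patterns in weakly coupled bistable oscillators,'' Physica D \textbf{472}, 134537 (2025).
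\bibitem{agm} D. G. Aronson, M. Golubitsky, and J. Mallet-Paret, ``Ponies on a merry-go-round in large arrays of Josephson junctions,'' Nonlinearity \textbf{4}, 903 (1991).
\bibitem{mirollo} R. E. Mirollo, ``Splay-phase orbits for equivariant flows on tori,'' SIAM J. Math. Anal. \textbf{25}, 1176 (1994).
\bibitem{mr} R. Mirollo and N. Rosen, ``Existence, uniqueness, and nonuniqueness of single-wave-form solutions to Josephson junction systems,'' SIAM J. Appl. Math. \textbf{60}, 1471 (2000).
\bibitem{katriel} G. Katriel, ``Existence of travelling waves in discrete sine-Gordon rings,'' SIAM J. Math. Anal. \textbf{36}, 1434 (2005).
\bibitem{skn} J. Sieber and T. Kalm\'ar-Nagy, ``On the stability of a chain of phase oscillators,'' arXiv:1101.4761 (2011).
\bibitem{rab} P. H. Rabinowitz, ``Some global results for nonlinear eigenvalue problems,'' J. Funct. Anal. \textbf{7}, 487 (1971).
\bibitem{mk} D. Mehta and M. Kastner, ``Stationary point analysis of the one-dimensional lattice Landau gauge fixing functional, aka random phase XY Hamiltonian,'' Ann. Phys. \textbf{326}, 1425 (2011).
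\bibitem{ek} G. B. Ermentrout and N. Kopell, ``Parabolic bursting in an excitable system coupled with a slow oscillation,'' SIAM J. Appl. Math. \textbf{46}, 233 (1986).
\bibitem{mishchenko} E. F. Mishchenko and N. Kh. Rozov, \emph{Differential Equations with Small Parameters and Relaxation Oscillations} (Plenum, New York, 1980).
\end{thebibliography}

\end{document}
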